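\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Pro}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Spectrality of modulo product-form tiles]{A Short Proof of the Spectrality of Modulo Product-Form Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, He and Lau proved that a self-similar tile in $\R$ is a spectral set if its digit set is a modulo product-form over a factorization of $\{0,\dots,b-1\}$, and that it inherits every spectrum of the underlying strict product-form tile. We give a short self-contained proof. More generally, we show that every spectrum passes from one self-similar tile to another, provided the second mask vanishes wherever the first does and the second digit set has greatest common divisor one. The main step is that the Riesz product of the mask of a tile $K$ is purely atomic, with mass $1/|K|$ at the origin. No tiling set is needed. We also give a short proof of their theorem on four digits.
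\end{abstract}

\maketitle

\section{\bf Introduction}

A {\it spectrum} of a compactly supported probability measure $\mu$ on $\R$ is a countable set $\Lambda$ for which $\{e^{2\pi i\lambda x}\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$. A measure that has a spectrum is called {\it spectral}. A bounded set $K$ of Lebesgue measure $|K|>0$ is a {\it spectral set} if the normalized Lebesgue measure on $K$ is spectral. For a finite set we use the uniform measure instead. Fuglede [F] conjectured that the spectral sets in $\R^s$ are exactly the translational tiles. There are counterexamples for $s\ge3$ ([T], [KM]), and a recent preprint [Z] gives them for $s=2$. On the line, self-similar tiles form a natural test class.

\medskip

Fix an integer $b\geq2$. By a {\it digit set} we mean a set $\D\subset\Z$ with $0\in\D$ and $\#\D=b$. Its {\it mask polynomial} is $P_\D(x)=\sum_{d\in\D}x^d$. The random series $\sum_{j\geq1}b^{-j}d_j$, with the $d_j$ independent and uniform on $\D$, has a distribution $\mu_{b,\D}$ and a compact set of values $K(b,\D)$. The set $K(b,\D)$ tiles $\R$ if and only if it has positive measure ([B], [LW2]), and then $\D$ is called a {\it tile digit set}.

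Let $\Z_b=\{0,\dots,b-1\}$. A factorization $\E_0\oplus\cdots\oplus\E_k=\Z_b$ and integers $0=\ell_0\le\ell_1\le\cdots\le\ell_k$ determine the {\it strict product-form} ([O], [LW1])
\begin{equation}\label{eq1.1}
\D'=\E_0\oplus b^{\ell_1}\E_1\oplus\cdots\oplus b^{\ell_k}\E_k .
\end{equation}
Lai, Lau and Rao [LLR] allowed the digits to move within prescribed residue classes each time a summand is added. This gives the {\it modulo product-forms} associated with $\D'$ (Definition \ref{th3.1}). Our purpose is to give a simple proof of the main theorem of Fu, He and Lau [FHL, Theorems 1.2 and 3.6]. The condition $\gcd(\D)=1$ is their standing assumption.

\begin{theorem}\label{th1.1}
Let $\D$ be a modulo product-form associated with the strict product-form $\D'$, and let $\gcd(\D)=1$. Then $K(b,\D')$ and $K(b,\D)$ are spectral sets, and every spectrum of $K(b,\D')$ is a spectrum of $K(b,\D)$.
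\end{theorem}

The difficulty lies in completeness, which comes down to the equality $|K(b,\D)|=|K(b,\D')|$. In [FHL] this is obtained by constructing a periodic self-replicating set, in two cases and by an induction over the prime factors of $b$. A theorem of Lau and Rao [LR] then shows that this set is a tiling set, and structure theorems for tiles and spectra finish the proof. An and Lai [AL] later produced a spectrum for a much larger class of measures. They reduce to one-stage product-form Hadamard triples, prove identities at each finite level, and control the limit through a periodic zero set. Building on [AL] and [LR], Li and Rao [LiR] proved spectrality for all tile digit sets when $b$ has at most two prime factors. An, Fu and Jiang [AFJ] characterized the self-replicating spectra of the measures in [AL] by means of a transfer operator.

We use none of this machinery. It turns out that only one property of a modulo product-form matters, namely that $P_\D$ vanishes at the roots of $P_{\D'}$.

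\begin{theorem}\label{th1.2}
Let $\D$ and $\D'$ be any two digit sets with $\gcd(\D)=1$, and suppose that every root of $P_{\D'}$ on the unit circle is a root of $P_\D$. If $K(b,\D')$ is a spectral set, then $|K(b,\D)|=|K(b,\D')|$, and every spectrum of $K(b,\D')$ is a spectrum of $K(b,\D)$.
\end{theorem}

For the proof we form the Riesz product $\nu=\prod_{j\ge0}b^{-1}|P_\D(e^{2\pi ib^j\xi})|^2$. It has nonnegative Fourier coefficients and is purely atomic. Its mass at $0$ is $1/|K(b,\D)|$, and its other atoms are zeros of $\widehat\mu_{b,\D'}$. Integrating $|\widehat\mu_{b,\D'}|^2$ against $\nu$ then gives $|K(b,\D)|\le|K(b,\D')|$ in one line.

Several ideas in this argument are borrowed. That $\gcd(\D)=1$ excludes nontrivial orbits on which the mask has maximal modulus is the key point in the work of Gr\"ochenig and Haas [GH] on complete residue sets. The location of the support of $\nu$ parallels the Fourier criterion for tilings in [KL], and the use of positivity is that of Delsarte's bound [De]. A vanishing statement close to ours for the atoms appears in [AH], for the fibers of a tile. The passage from equal measure to completeness is Kolountzakis's argument [Ko, Theorem 2]. We prove each step in the form needed.

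\medskip

The paper [FHL] also treats the converse direction for $b=4$ (Theorems 1.4 and 5.1 there), a result extended in [AHL] to all contraction ratios. We include a short proof of this too.

\begin{theorem}\label{th1.3}
Let $b=4$ and $\gcd(\D)=1$. The following are equivalent:

{\rm(i)} $\D$ is a tile digit set;

{\rm(ii)} $K(4,\D)$ is a spectral set;

{\rm(iii)} $\mu_{4,\D}$ is a spectral measure;

{\rm(iv)} $\D=\{0,a,2^t\ell,a+2^t\ell'\}$ with $a,\ell,\ell'$ odd and $t=2k+1$, $k\geq0$.

\noindent In this case $\Z+\sum_{j=1}^k4^{-j}\{0,1\}$ is a spectrum of $K(4,\D)$.
\end{theorem}

Section 2 collects standard facts. In Section 3 we deduce Theorem \ref{th1.1} from Theorem \ref{th1.2}, which is proved in Section 4. Section 5 contains the proof of Theorem \ref{th1.3} and is not needed for the other two theorems. Section 6 consists of remarks.

\section{\bf Preliminaries}

We write $\Z^+$ for the nonnegative integers, $\widehat\mu(\xi)=\int e^{-2\pi i\xi x}d\mu(x)$, and $\ZZ(f)$ for the set of real zeros of $f$. The exponentials with frequencies in $\Lambda$ are orthogonal in $L^2(\mu)$ if and only if $(\Lambda-\Lambda)\setminus\{0\}\subset\ZZ(\widehat\mu)$. In that case Bessel's inequality gives
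\begin{equation}\label{eq2.1}
Q(\xi):=\sum_{\lambda\in\Lambda}|\widehat\mu(\xi+\lambda)|^2\le1,
\end{equation}
with equality exactly when $e^{-2\pi i\xi x}$ lies in their closed span. Hence $Q\equiv1$ if $\Lambda$ is a spectrum. Conversely, an orthogonal $\Lambda$ with $Q=1$ a.e.\ is a spectrum, since exponentials with a dense set of frequencies span $L^2(\mu)$. This is the criterion of [JP].

\medskip

For a digit set $\D$ put $K=K(b,\D)$, $\mu=\mu_{b,\D}$, $\D_n=\D+b\D+\cdots+b^{n-1}\D$, and
$$
m(\xi)=b^{-1}P_\D(e^{-2\pi i\xi}),\qquad m_n(\xi)=\prod_{j=0}^{n-1}m(b^j\xi).
$$
The objects attached to a second digit set $\D'$ carry a prime. From the definitions,
\begin{equation}\label{eq2.2}
b^nK=K+\D_n,\qquad \widehat\mu(b^n\xi)=m_n(\xi)\,\widehat\mu(\xi).
\end{equation}
The function $\widehat\mu$ is entire and $\widehat\mu(0)=1$. So $\ZZ(\widehat\mu)$ is finite in each bounded interval, and by \eqref{eq2.2},
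\begin{equation}\label{eq2.3}
\ZZ(\widehat\mu)=\bigcup_{j\geq1}b^j\ZZ(m).
\end{equation}
The next lemma is well known ([Ke], [LW2]).

\begin{Lem}\label{th2.1}
We have $|K|>0$ if and only if $\widehat\mu$ vanishes on $\Z\setminus\{0\}$. In this case $\#\D_n=b^n$ for all $n$, $\mu$ is the normalized Lebesgue measure on $K$, $\int_\R|\widehat\mu|^2=1/|K|$, and
\begin{equation}\label{eq2.4}
\sum_{j\in\Z}|\widehat\mu(\xi+j)|^2=\frac1{|K|^2}\sum_{t\in\Z}|K\cap(K+t)|\,e^{2\pi it\xi}\qquad\text{for all }\xi\in\R.
\end{equation}
\end{Lem}

\begin{proof}
If $\widehat\mu$ vanishes on $\Z\setminus\{0\}$, then $\mu$ projects to the Lebesgue measure on $\R/\Z$, so $|K|\geq1$. Now let $|K|>0$. Taking measures in $b^nK=K+\D_n$ shows that $\#\D_n=b^n$ and that these translates of $K$ overlap in null sets. Thus the normalized Lebesgue measure on $K$ satisfies the second identity in \eqref{eq2.2}, which determines $\mu$. For $j\in\Z\setminus\{0\}$ we get $\widehat\mu(j)=\widehat\mu(b^nj)\to0$ by the Riemann--Lebesgue lemma. The value of $\int|\widehat\mu|^2$ is given by Plancherel's theorem. Finally, \eqref{eq2.4} is Parseval's identity on $[0,1]$ for the function $|K|^{-1}\sum_{n\in\Z}\chi_K(x+n)e^{-2\pi i\xi(x+n)}$, whose Fourier coefficients are the numbers $\widehat\mu(\xi+j)$.
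\end{proof}

\section{\bf Product-forms and their spectra}

Let $\E_0\oplus\cdots\oplus\E_k=\Z_b$ with $\E_i\subset\Z^+$, and let $\D'$ be as in \eqref{eq1.1}. Put
$$
F_i(x)=\prod_{j=0}^iP_{\E_j}(x^{b^{\ell_j}}),\qquad 0\le i\le k,
$$
so that $F_k=P_{\D'}$. Each $P_{\E_j}$ divides $(x^b-1)/(x-1)$, so it is a product of distinct cyclotomic polynomials $\Phi_d$ with $d\mid b$, $d>1$. Hence $F_i$ is the polynomial denoted by $K_\D^{(i)}$ in [FHL], and its roots are roots of unity. Let $n_i$ be the least common multiple of their orders.

\begin{Def}[{[LLR], [FHL]}]\label{th3.1}
Let $\D^{(-1)}=\{0\}$. For $0\le i\le k$, form $\D^{(i)}$ by adding a multiple of $n_i$ to each element of $\D^{(i-1)}\oplus b^{\ell_i}\E_i$. A digit set $\D=\D^{(k)}$ obtained in this way is a modulo product-form associated with $\D'$.
\end{Def}

Since $\#\D=b$, no two elements merge at any stage.

\begin{Lem}\label{th3.2}
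Every root of $P_{\D'}$ is a root of $P_\D$.
\end{Lem}

\begin{proof}
We show by induction that $P_{\D^{(i)}}$ vanishes at the roots of $F_i$, starting from $F_{-1}=1$. If $F_i(z)=0$, then $z^{n_i}=1$, so $P_{\D^{(i)}}(z)=P_{\D^{(i-1)}}(z)P_{\E_i}(z^{b^{\ell_i}})$. Either the last factor is zero, or $F_{i-1}(z)=0$ and the first factor is zero.
\end{proof}

We also need the spectrality of $K(b,\D')$. A set $\Gamma$ is a spectrum of a finite set $\A\subset\Z$ when $\#\Gamma=\#\A$ and $P_\A(e^{2\pi i(\gamma-\gamma')})=0$ for all distinct $\gamma,\gamma'\in\Gamma$. The following lemma is due to Pedersen and Wang [PW] and rests on a decomposition of de Bruijn [dB]. We give the proof to keep the paper self-contained.

\begin{Lem}\label{th3.3}
If $\A,\B\subset\Z^+$ and $\A\oplus\B=\{0,\dots,N-1\}$, then $\A$ and $\B$ are spectral.
\end{Lem}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Both sets contain $0$, and we may assume $1\in\A$. Let $r\ge2$ be the least positive integer outside $\A$. We claim that
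\begin{equation}\label{eq3.1}
\A=\Z_r\oplus r\A_1,\qquad \B=r\B_1,\qquad \A_1\oplus\B_1=\Z_{N/r}
\end{equation}
for some $\A_1,\B_1\subset\Z^+$. This is clear if $r=N$. Otherwise $r$ is the least positive element of $\B$. It suffices to show that each block $I_q=qr+\Z_r$ is contained in $\A$ or disjoint from $\A$, and that $\B\cap I_q\subset\{qr\}$.

This holds for $q=0$. Assume it for the blocks before $I_q$, and let $qr<N$. The sums $a+c$ with $a\in\A$, $c\in\B$ and $a,c<qr$ form a union of blocks. If $I_q$ is one of them, then by directness neither $\A$ nor $\B$ meets $I_q$. If not, then every element of $I_q\cap\Z_N$ lies in $\A$ or in $\Z_r+(\B\cap I_q)$, and there are two cases. If $qr\in\B$, then $I_q=\Z_r+qr$, so $\A\cap I_q=\emptyset$ and $\B\cap I_q=\{qr\}$. If $qr\notin\B$, then $qr\in\A$ and $qr+r<N$. An element $qr+j\in\B$ with $0<j<r$ would give the second representation $qr+r=(r-j)+(qr+j)$. So $\B\cap I_q=\emptyset$ and $I_q\subset\A$. This proves \eqref{eq3.1}.

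By induction, $\A_1$ and $\B_1$ have spectra $\Gamma_1$ and $\Gamma_2$. Then $\Gamma_2/r$ is a spectrum of $\B$. Since $P_\A(x)=P_{\Z_r}(x)P_{\A_1}(x^r)$, the set $(\Gamma_1+\Z_r)/r$ is a spectrum of $\A$.
\end{proof}

\begin{Pro}\label{th3.4}
The set $\A=\bigoplus_{i=1}^k\bigoplus_{0\le j<\ell_i}b^j\E_i$ is spectral, and $K(b,\D')=[0,1]+\A$. If $\Gamma$ is a spectrum of $\A$, then $\Gamma+\Z$ is a spectrum of $K(b,\D')$.
\end{Pro}

\begin{proof}
The set $\A$ consists of some of the summands of $\bigoplus_{i=0}^k\bigoplus_{0\le j<\ell_k}b^j\E_i=\Z_{b^{\ell_k}}$, so Lemma \ref{th3.3} applies. Separating the negative powers of $b$, we get
$$
K(b,\D')=\sum_{i=0}^k\ \sum_{-\infty<j<\ell_i}b^j\E_i=\A+\sum_{j<0}b^j\Z_b=\A+[0,1].
$$
Thus $\widehat{\mu'}=\widehat\delta_\A\,\widehat\chi_{[0,1]}$, where $\delta_\A$ is the uniform probability measure on $\A$, and $\Gamma+\Z$ is orthogonal. Since $\widehat\delta_\A$ has period $1$ and $\Z$ is a spectrum of $[0,1]$,
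$$
\sum_{\gamma\in\Gamma}\sum_{j\in\Z}|\widehat{\mu'}(\xi+\gamma+j)|^2=\sum_{\gamma\in\Gamma}|\widehat\delta_\A(\xi+\gamma)|^2=1.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.1}]
By Proposition \ref{th3.4}, $K(b,\D')$ is a spectral set. By Lemma \ref{th3.2}, Theorem \ref{th1.2} applies to $\D$ and $\D'$.
\end{proof}

\section{\bf Proof of Theorem \ref{th1.2}}

\begin{Lem}\label{th4.1}
Suppose $|K|>0$ and $\gcd(\D)=1$. Then there is a positive measure $\nu$ on $\R$, of period $1$, with the following properties:

{\rm(i)} $\nu([0,1))=1$, and $\int_{[0,1)}e^{2\pi it\xi}d\nu(\xi)\geq0$ for all $t\in\Z$;

{\rm(ii)} $\nu$ is purely atomic, and $\nu\{0\}=1/|K|$;

{\rm(iii)} for each atom $\xi$ there is $n\geq0$ such that $b^n\xi\in\Z$ and $m_n(\xi)\ne0$.
\end{Lem}

\begin{proof}
(i) Let $R_n=b^n|m_n|^2$. As $\#\D_n=b^n$, the $t$-th Fourier coefficient of $R_n$ is
$$
b^{-n}\,\#\{(u,v)\in\D_n\times\D_n:\ u-v=t\}.
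$$
It lies in $[0,1]$ and equals $1$ for $t=0$. It is nondecreasing in $n$, because $\D_{n+1}$ is a disjoint union of $b$ translates of $\D_n$. Hence the probability measures $R_n\,d\xi$ on $\R/\Z$ converge weakly to a measure $\nu$ satisfying (i). We regard $\nu$ as a periodic measure on $\R$. Then $\int fR_n\,d\xi\to\int f\,d\nu$ for every $f\in C_c(\R)$.

\smallskip

(ii) For $f\in C_c(\R)$, \eqref{eq2.2} and the substitution $\eta=b^n\xi$ give
$$
\int f\,|\widehat\mu|^2R_n\,d\xi=\int f(b^{-n}\eta)\,|\widehat\mu(\eta)|^2\,d\eta\ \longrightarrow\ \frac{f(0)}{|K|}.
$$
So $|\widehat\mu|^2\nu$ is the point mass $1/|K|$ at the origin. It follows that $\nu\{0\}=1/|K|$ and that $\nu$ is concentrated on $\{0\}\cup\ZZ(\widehat\mu)$. In particular $\nu$ is purely atomic, with finitely many atoms modulo $1$.

\smallskip

(iii) From $R_{n+1}(\xi)=b|m(\xi)|^2R_n(b\xi)$ we obtain $\int f\,d\nu=\int (f|m|^2)(\eta/b)\,d\nu(\eta)$ for $f\in C_c(\R)$. Hence
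\begin{equation}\label{eq4.1}
\nu\{\xi\}=|m(\xi)|^2\,\nu\{b\xi\}\qquad\text{for all }\xi\in\R.
\end{equation}
Let $\xi$ be an atom. The masses $\nu\{b^n\xi\}$ are positive and nondecreasing in $n$, and they take only finitely many values. So two consecutive ones agree, that is, $|m(b^n\xi)|=1$ for some $n$. As $0\in\D$, this forces $db^n\xi\in\Z$ for all $d\in\D$, and $\gcd(\D)=1$ gives $b^n\xi\in\Z$. Iterating \eqref{eq4.1}, we have $\nu\{\xi\}=|m_n(\xi)|^2\nu\{b^n\xi\}$, so $m_n(\xi)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.2}]
By hypothesis $\ZZ(m')\subset\ZZ(m)$, so $\ZZ(\widehat{\mu'})\subset\ZZ(\widehat\mu)$ by \eqref{eq2.3}. Since $|K'|>0$, Lemma \ref{th2.1} shows that $|K|>0$ and that $\mu$, $\mu'$ are the normalized Lebesgue measures on $K$, $K'$.

Let $\nu$ be the measure given by Lemma \ref{th4.1} for $\D$. Let $\xi\neq0$ be an atom, and take $n$ as in (iii). Then $m_n(\xi)\ne0$ implies $m'_n(\xi)\neq0$, while
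$$
m_n'(\xi)\,\widehat{\mu'}(\xi)=\widehat{\mu'}(b^n\xi)=0
$$
because $b^n\xi$ is a nonzero integer. So $\widehat{\mu'}$ vanishes at every atom except $0$. Using (ii), then \eqref{eq2.4} for $K'$, and then (i) to discard the terms with $t\neq0$, we get
\begin{equation}\label{eq4.2}
\frac1{|K|}=\int_\R|\widehat{\mu'}|^2d\nu
=\sum_{t\in\Z}\frac{|K'\cap(K'+t)|}{|K'|^2}\int_{[0,1)}e^{2\pi it\xi}d\nu(\xi)\ \geq\ \frac1{|K'|}.
\end{equation}

Now let $\Lambda$ be any spectrum of $K'$. It is orthogonal for $\mu$ because $\ZZ(\widehat{\mu'})\subset\ZZ(\widehat\mu)$, so the function $Q$ in \eqref{eq2.1} is at most $1$. Also $\sum_{\lambda\in\Lambda}|\widehat{\mu'}(\eta-\lambda)|^2=1$ for all $\eta$, since $|\widehat{\mu'}|$ is even. By Tonelli's theorem,
$$
\frac1{|K'|}=\int|\widehat{\mu'}|^2\ \geq\ \int Q\,|\widehat{\mu'}|^2
=\int|\widehat\mu(\eta)|^2\sum_{\lambda\in\Lambda}|\widehat{\mu'}(\eta-\lambda)|^2d\eta=\frac1{|K|}.
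$$
By \eqref{eq4.2}, equality holds. Thus $|K|=|K'|$, and $Q=1$ a.e.\ because $\widehat{\mu'}\ne0$ a.e. Therefore $\Lambda$ is a spectrum of $K$.
\end{proof}

\section{\bf Digit sets with four elements}

In this section $b=4$ and $\gcd(\D)=1$, and $v$ denotes the $2$-adic valuation. The proof of Theorem \ref{th1.3} compares two bounds for the number of cosets of $4^n\Z$ that a spectrum meets. The upper bound is the binary branching already observed in [FHL, Section 5].

\begin{Lem}\label{th5.1}
If $\D$ is not of the form in Theorem \ref{th1.3}{\rm(iv)}, then there is an integer $N\ge1$ such that, for every $\xi\in\ZZ(\widehat\mu)$, both $v(\xi)$ and $v(N\xi)$ are odd and $N\xi\in\Z$.
\end{Lem}

\begin{proof}
Let $N$ be the square of $2\prod_{d<d'}(d'-d)$, where $d,d'\in\D$. By \eqref{eq2.3} it is enough to treat $\xi\in\ZZ(m)$. Four numbers of modulus one with sum zero form two antipodal pairs, since the monic quartic with these roots is even. So we can write $\D=\{0,c,a,a'\}$, where $2c\xi$ and $2(a'-a)\xi$ are odd integers. Then $N\xi\in\Z$, and $t:=v(c)=v(a'-a)=-1-v(\xi)$. If $t$ were odd, then $a$ would be odd because $\gcd(\D)=1$, and $\D$ would have the excluded form. So $v(\xi)$ is odd, and so is $v(N\xi)$.
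\end{proof}

\begin{Lem}\label{th5.2}
A spectrum $\Lambda$ of $\mu$ meets at least $\#\D_n$ cosets of $4^n\Z$.
\end{Lem}

\begin{proof}
Otherwise, by linear algebra, some nonzero $4^n$-periodic function $T(\xi)=\sum_{u\in\D_n}g(u)e^{-2\pi iu\xi/4^n}$ vanishes on $\Lambda$. Let $\mu_u$ be the image of $\mu$ under $x\mapsto4^{-n}(x+u)$. By self-similarity $\mu_u\le4^n\mu$, so $\sum_u g(u)\mu_u=h\mu$ for a bounded function $h$. The Fourier transform of $h\mu$ is $T(\xi)\widehat\mu(\xi/4^n)$. It vanishes on $\Lambda$ but not identically, which contradicts completeness.
\end{proof}

\begin{Lem}\label{th5.3}
The sequence $2^{-n}\#\D_n$ is unbounded.
\end{Lem}

\begin{proof}
Choose an odd $a\in\D$, a digit $c\ne0,a$, and $s$ such that $0,a,c$ are distinct modulo $4^s$. The numbers $a\sum_{j<s}\epsilon_j4^j$ with $\epsilon_j\in\{0,1\}$ lie in $\D_s$ and occupy $2^s$ classes modulo $4^s$. If $c$ is in one of these classes, then the corresponding $\epsilon_j$ is $1$ for some $j\geq1$. In that case $c+4^ja\in\D_s$ is in none of them, by the uniqueness of base $4$ expansions. So $\D_s$ meets at least $2^s+1$ classes modulo $4^s$, and $\#\D_{sq}\geq(2^s+1)^q$ for all $q\geq1$.
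\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.3}]
Assume (iv), and let $\D'=\{0,1\}\oplus4^k\{0,2\}$. The polynomial $P_\D(x)=(1+x^{2^t\ell})+x^a(1+x^{2^t\ell'})$ vanishes at the roots of $P_{\D'}(x)=(1+x)(1+x^{2^t})$. In Proposition \ref{th3.4} we have $\A=\bigoplus_{j=1}^{k}4^{j-1}\{0,2\}$, which has the spectrum $\Gamma=\sum_{j=1}^k4^{-j}\{0,1\}$. Indeed, a nonzero difference in $\Gamma$ is an odd multiple of some $4^{-j}$ with $1\le j\le k$, and it gives a root of the factor $1+x^{2\cdot4^{j-1}}$ of $P_\A$. By Theorem \ref{th1.2}, $\Gamma+\Z$ is a spectrum of $K$. So (iv) implies (ii). By Lemma \ref{th2.1}, (ii) implies (i) and (iii).

Suppose now that (iv) fails. By Lemma \ref{th5.1}, $\widehat\mu(1)\ne0$, so (i) fails by Lemma \ref{th2.1}. If $\mu$ had a spectrum $\Lambda$, we could assume $0\in\Lambda$. Then $N\Lambda\subset\Z$, and its nonzero differences have odd valuation. Two of its elements that are congruent modulo $4^j$ are therefore congruent modulo $2\cdot4^j$. By induction, $N\Lambda$ meets at most $2^n$ classes modulo $4^n$, and hence at most $N2^n$ classes modulo $N4^n$. Lemma \ref{th5.2} now gives $\#\D_n\le N2^n$ for all $n$, contrary to Lemma \ref{th5.3}. So (iii) fails as well.
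\end{proof}

\section{\bf Remarks}

The assumption $\gcd(\D)=1$ cannot be dropped from Theorem \ref{th1.1} or Theorem \ref{th1.2}. For $b=2$, $\D'=\{0,1\}$ and $\D=\{0,3\}$, the set $\Z$ is a spectrum of $K'=[0,1]$ but not of $K=[0,3]$.

\medskip

Lemma \ref{th4.1} also computes the measure of every self-similar tile with $\gcd(\D)=1$. For large $n$, all atoms of $\nu$ lie in $b^{-n}\Z$. Summing their masses over $[0,1)$ with the help of \eqref{eq4.1} gives
$$
|K(b,\D)|=\sum_{j=0}^{b^n-1}|m_n(j/b^n)|^2 .
$$
For a complete residue set only the term $j=0$ survives, and we recover the theorem of [GH] that $|K|=1$. The proof of the lemma depends on dimension one through the discreteness of $\ZZ(\widehat\mu)$.

\medskip

Theorem \ref{th1.2} does not require $\D'$ to be a product-form, but it does require a spectral tile to compare with. We have not considered product-forms for which $\E_0\oplus\cdots\oplus\E_k$ is only congruent to $\Z_b$ modulo $b$. These are the subject of the equivalence in [FHL, Theorem 1.1] and of Question Q1 there, neither of which is involved in the theorems above. See [AL] and [LiR] for progress on that question.

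\begin{thebibliography}{9999}

\bibitem[AFJ]{AFJ} {\sc L.-X. An, Y.-S. Fu and M.-X. Jiang}, {\it Characterization on spectra of self-similar measures and the dual spectral set conjecture}, arXiv:2609.05830

\bibitem[AH]{AH} {\sc L.-X. An and T.-T. He}, {\it Translational self-affine tiles in $\R^n$}, arXiv:2610.16340

\bibitem[AHL]{AHL} {\sc L.-X. An, X.-G. He and C.-K. Lai}, {\it Classification of spectral self-similar measures with four-digit elements}, arXiv:2209.05619

\bibitem[AL]{AL} {\sc L.-X. An and C.-K. Lai}, {\it Product-form Hadamard triples and its spectral self-similar measures}, Adv. Math. {\bf 431} (2023), 109257

\bibitem[B]{B} {\sc C. Bandt}, {\it Self-similar sets 5. Integer matrices and fractal tilings of $\R^n$}, Proc. Amer. Math. Soc. {\bf 112} (1991), 549--562

\bibitem[dB]{dB} {\sc N. G. de Bruijn}, {\it On number systems}, Nieuw Arch. Wisk. (3) {\bf 4} (1956), 15--17

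\bibitem[De]{De} {\sc P. Delsarte}, {\it An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. {\bf 10} (1973)

\bibitem[FHL]{FHL} {\sc X.-Y. Fu, X.-G. He and K.-S. Lau}, {\it Spectrality of self-similar tiles}, Constr. Approx. {\bf 42} (2015), 519--541; our numbering follows arXiv:1309.3942

\bibitem[F]{F} {\sc B. Fuglede}, {\it Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. {\bf 16} (1974), 101--121

\bibitem[GH]{GH} {\sc K. Gr\"ochenig and A. Haas}, {\it Self-similar lattice tilings}, J. Fourier Anal. Appl. {\bf 1} (1994), 131--170

\bibitem[JP]{JP} {\sc P. Jorgensen and S. Pedersen}, {\it Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. {\bf 75} (1998), 185--228

\bibitem[Ke]{Ke} {\sc R. Kenyon}, {\it Self-replicating tilings}, Contemp. Math. {\bf 135} (1992), 239--264

\bibitem[Ko]{Ko} {\sc M. N. Kolountzakis}, {\it Packing, tiling, orthogonality and completeness}, Bull. London Math. Soc. {\bf 32} (2000), 589--599

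\bibitem[KL]{KL} {\sc M. N. Kolountzakis and J. C. Lagarias}, {\it Structure of tilings of the line by a function}, Duke Math. J. {\bf 82} (1996), 653--678

\bibitem[KM]{KM} {\sc M. N. Kolountzakis and M. Matolcsi}, {\it Complex Hadamard matrices and the spectral set conjecture}, Collect. Math. {\bf Vol. Extra} (2006), 281--291

\bibitem[LW1]{LW1} {\sc J. C. Lagarias and Y. Wang}, {\it Integral self-affine tiles in $\R^n$ I. Standard and nonstandard digit sets}, J. London Math. Soc. {\bf 54} (1996), 161--179

\bibitem[LW2]{LW2} {\sc J. C. Lagarias and Y. Wang}, {\it Self-affine tiles in $\R^n$}, Adv. Math. {\bf 121} (1996), 21--49

\bibitem[LLR]{LLR} {\sc C.-K. Lai, K.-S. Lau and H. Rao}, {\it Spectral structure of digit sets of self-similar tiles on $\R^1$}, Trans. Amer. Math. Soc. {\bf 365} (2013), 3831--3850

\bibitem[LR]{LR} {\sc K.-S. Lau and H. Rao}, {\it On one-dimensional self-similar tilings and $pq$-tiles}, Trans. Amer. Math. Soc. {\bf 355} (2003), 1401--1414

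\bibitem[LiR]{LiR} {\sc Q. Li and H. Rao}, {\it Characterization of self-affine tile digit sets on $\R^n$}, arXiv:2401.10574

\bibitem[O]{O} {\sc A. M. Odlyzko}, {\it Non-negative digit sets in positional number systems}, Proc. London Math. Soc. {\bf 37} (1978), 213--229

\bibitem[PW]{PW} {\sc S. Pedersen and Y. Wang}, {\it Universal spectra, universal tiling sets and the spectral set conjecture}, Math. Scand. {\bf 88} (2001), 246--256

\bibitem[T]{T} {\sc T. Tao}, {\it Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. {\bf 11} (2004), 251--258

\bibitem[Z]{Z} {\sc T. Zhang}, {\it Both directions of Fuglede's conjecture fail in dimension two}, arXiv:2607.15632

\end{thebibliography}

\end{document}
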